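\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Controllability of Switched Linear Systems:\\ The Exact Number of Switchings with $m$ Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many switchings are needed to control a continuous-time switched linear system with $n$ states and $m$ modes. The known bound, $n(n+1)/2-1$, is tight when the number of modes is unrestricted. We determine the worst case for every $n$ and $m$. For $2\le m\le n$ it is exactly $mn-m(m-1)/2-1$, which is linear in $n$ when $m$ is fixed. After a renumbering of the modes, one explicit mode sequence attains this value for almost all dwell times, and the converse holds even if the switching may depend on the target state. The main tool is the \emph{Staggered Injection Lemma}, which lets many inputs share the same switchings without becoming linearly dependent. We also show that the shortest mode sequence that works for all systems has length exactly $mn$. We then extend the exact count to the local observability of analytic nonlinear switched systems, and to discrete-time systems whose eigenvalues generate no nontrivial root of unity. Without that condition the linear bound fails, and two discrete-time modes can require $\Omega(n^{1.303})$ switchings.
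\end{abstract}

\section{Introduction}

A switched linear system is a finite list of linear systems, called modes, of which one is in force at any time. When the controller chooses the mode as well as the input, the system can be controllable although none of its modes is. A switching, however, usually means reconfiguring a circuit, a network or a set of actuators. It is therefore natural to ask how few switchings suffice.

The reachable set of such a system was characterized by Sun, Ge and Lee \cite{SGL} and by Xie and Wang \cite{XW}. In particular, a controllable system has a single switching signal along which every state can be reached; such a signal is said to \emph{realize} controllability. The signals first constructed were long, which raised the problem of the minimum number of switchings (see the survey \cite{SG}). Shorter signals were designed in \cite{JWG1,JWG2}. More recently, it was shown in \cite{ZS1} that $n(n+1)/2-1$ switchings always suffice in dimension $n$, and in \cite{ZS2} that this bound is tight (we follow the account in \cite{MG}).

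These results settle the problem when the number $m$ of modes is unrestricted. In most applications, however, $m$ is much smaller than $n$, and to our knowledge the worst case has not been determined in that regime. The corresponding discrete-time question goes back to Conner and Stanford \cite{CS1,CS2}. For $m<n$, Mason and Girard \cite{MG} place the worst-case number of time steps between $n+m(m-1)/2$ and $n(n+1)/2$. For fixed $m$, this leaves open whether the growth is linear.

In this paper we solve the continuous-time problem for all $n$ and $m$. The quadratic bound comes from gaining one dimension at a time: an input is injected and is carried to a new direction by its own string of switchings. We show that the inputs can instead be injected one cycle apart and be carried by the same switchings. The difficulty is that they then share their dwell times, so their contributions to the controllability determinant might cancel. The proof has three ingredients.

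The first is the \emph{Increment Counting Bound}. We run through the modes cyclically and record the positions at which the span of all states reachable so far grows. For a suitable numbering of the modes, a position that is late in time, or late within its cycle, can be of this kind only if the span is already large.

The second is the \emph{Pivot Support Lemma}. We label the terms in the expansion of a trajectory by polynomials, order the labels, and choose a basis greedily. The lemma shows that the chosen terms use only the recorded positions.

The third is the \emph{Staggered Injection Lemma}. Delaying an input by one cycle multiplies all its labels by the same monomial. This forces one Taylor coefficient of the determinant to consist of a single nonzero term, so there is no cancellation. The idea of isolating a basis of least weight comes from polynomial identity testing \cite{AGKS}. Geometrically growing exponents are used in a similar way to construct superregular matrices in \cite{ANP}.

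The converse uses a chain of integrators, similar in shape to the discrete-time examples of \cite{ZS2,MG}. We analyze it by the classical variation diminishing argument \cite{Karlin}, which makes the bound valid even when the signal is chosen for one particular target.

We then extend the three lemmas from matrices to Lie derivatives, and obtain the same exact count for the observability of analytic nonlinear systems. The count also holds in discrete time under a spectral condition. Finally, using the work of Bartholdi and Erschler \cite{BE} on the Grigorchuk group, we show that in general two discrete-time modes can require superlinearly many switchings. We do not determine the exact growth rate in this last case.

{\bf Notation.} Capital letters denote matrices and counts, and calligraphic letters denote sets and subspaces. For a polynomial $f\in\mathbb Z[z]$, we write $f[q]$ for the coefficient of $z^q$, and we call $\{q: f[q]\ne0\}$ the \emph{support} of $f$. We write $f\prec g$ if $g-f$ has a positive leading coefficient. This makes $\mathbb Z[z]$ an ordered ring, in which the polynomials with nonnegative coefficients are well ordered.

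\section{System Model}

We consider the system
\begin{equation}\label{sys}
\dot x=A_\sigma x+B_\sigma u,\qquad x\in\R^n,\quad \sigma\in\{1,\dots,m\},
\end{equation}
where both the input $u$ and the mode $\sigma$ are controlled. A \emph{switching signal} with $N$ \emph{segments} consists of a mode sequence $w=(i_1,\dots,i_N)$ and dwell times $t\in(0,\infty)^N$. If consecutive modes are distinct, it has $N-1$ switchings.

Let $\cR_i=\sum_{s\ge0}A_i^s\operatorname{Im}B_i$ be the reachable subspace of mode $i$. By variation of constants, the states reachable from the origin along $(w,t)$ form the subspace
\begin{equation}\label{reach}
\cR(w,t)=\sum_{p=1}^N e^{t_NA_{i_N}}\cdots e^{t_{p+1}A_{i_{p+1}}}\,\cR_{i_p}.
\end{equation}
The system is \emph{controllable} if every state lies in some $\cR(w,t)$. By (\ref{reach}), this implies that
\begin{equation}\label{gen}
\text{no proper subspace contains all $\cR_i$ and is invariant under all $A_i$.}
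\end{equation}
The converse is also true \cite{SGL,XW}, and it follows as well from our proof of achievability, which uses only (\ref{gen}). Throughout, we let
\[
r\triangleq\max_i\dim\cR_i .
\]
An uncontrollable system can be treated by restricting it to the smallest invariant subspace that contains all $\cR_i$.

\begin{definition}
For a controllable system, $N_{\rm all}$ is the least number of segments of a signal with $\cR(w,t)=\R^n$. Moreover, $N_{\rm each}$ is the least $N$ such that every state can be reached along some signal with at most $N$ segments, where the signal may depend on the state.
\end{definition}

Clearly $N_{\rm each}\le N_{\rm all}$. Both equal $1$ if $m=1$, so we assume $m\ge2$.

\begin{definition}
Let $c_j=(1,2,\dots,\min\{j,m\})$. The \emph{staircase sequence} $w_{\ell,m}$ is the concatenation $c_\ell\,c_{\ell-1}\cdots c_1$. Its length is
\[
S(\ell,m)\triangleq\sum_{j=1}^{\ell}\min\{j,m\}=
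\begin{cases}
m\ell-m(m-1)/2,& m\le \ell,\\
\ell(\ell+1)/2,& m\ge \ell.
\end{cases}
\]
\end{definition}

For instance, $w_{4,3}=(1,2,3,\;1,2,3,\;1,2,\;1)$.

\section{Continuous-Time Linear Systems with $m$ Modes}

We first state the exact worst case. We then present the three key lemmas, and prove achievability and the converse.

\begin{theorem}\label{main}
Let $m\ge2$, $1\le r\le n$ and $\ell=n-r+1$. Over all controllable systems (\ref{sys}) with parameters $n,m,r$,
\[
\max N_{\rm each}=\max N_{\rm all}=S(\ell,m).
\]
More precisely:
\begin{enumerate}
\item[(a)] The modes of any such system can be numbered so that $\cR(w_{\ell,m},t)=\R^n$ for almost every $t$.
\item[(b)] There is such a system, with a single input, and a nonempty open set of states none of which can be reached with fewer than $S(\ell,m)$ segments.
\end{enumerate}
\end{theorem}

The maximum over $r$ occurs at $r=1$. The worst-case number of switchings is therefore $S(n,m)-1$, and some values are listed in Table~\ref{tab}.

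\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Modes & Switchings ($n\ge 3$) & $n=3$ & $n=5$ & $n=10$ & $n=100$\\ \hline
$m=2$ & $2n-2$ & 4 & 8 & 18 & 198\\ \hline
$m=3$ & $3n-4$ & 5 & 11 & 26 & 296\\ \hline
$m=4$ & $4n-7$ & 5 & 13 & 33 & 393\\ \hline
unrestricted \cite{ZS1,ZS2} & $n(n+1)/2-1$ & 5 & 14 & 54 & 5049\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Worst-case number of switchings.}\label{tab}
\end{table}

\begin{remark}
Theorem~\ref{main} recovers the value $n(n+1)/2-1$ for $m\ge n$, and it gives a strictly smaller value for every $m<n$.
\end{remark}

\begin{remark}
Along the signal in (a), any state can be steered to any other. The dwell times may be drawn at random from any intervals, so dwell-time constraints of this form cost no extra switchings. The numbering is found by a greedy procedure that uses only invariant subspace computations (Appendix~\ref{AppCount}).
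\end{remark}

The numbering in Theorem~\ref{main} depends on the system. We call a mode sequence $w$ \emph{universal} if every controllable system with $n$ states and $m$ modes, however they are numbered, has $\cR(w,t)=\R^n$ for some $t$.

\begin{proposition}\label{univ}
For $m\ge 2$, the shortest universal sequence has length exactly $mn$. The cycle $(1,\dots,m)$ repeated $n$ times is universal, and for each system it works for almost every $t$.
\end{proposition}

Proposition~\ref{univ} is proved in Appendix~\ref{AppUniv}.

\subsection{Key Ingredients for the Proof of Theorem~\ref{main}}\label{key}

We use the infinite sequence $1,\dots,m,1,\dots,m,\dots$ as a time axis. The \emph{position} $q=\pi m+i$, where $\pi\ge0$ and $1\le i\le m$, lies in \emph{cycle} $\pi$ and carries the mode $\mu(q)=i$.

\begin{definition}
Let $\cF_0=\{0\}$, and let $\cF_q$ be the smallest $A_{\mu(q)}$-invariant subspace that contains $\cF_{q-1}+\cR_{\mu(q)}$. A position $q$ is \emph{active} if $\cF_q\ne\cF_{q-1}$.
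\end{definition}

If cycle $\pi$ has no active position, then $\cF_{\pi m}$ contains all $\cR_i$ and is invariant under all $A_i$. By (\ref{gen}) it is the whole space, and no later position is active. In particular, $\cF_q$ is the whole space for large $q$.

The first ingredient bounds from below the dimension that has been accumulated before an active position. It is proved in Appendix~\ref{AppCount}.

\begin{lemma}\label{count}
{\bf (Increment Counting Bound)}
\begin{enumerate}
\item[(a)] For any numbering of the modes, every active position $q=\pi m+i$ satisfies $\dim\cF_{q-1}\ge\pi$.
\item[(b)] The modes can be numbered so that $\dim\cR_1=r$ and every active position $q=\pi m+i>1$ satisfies
\[
\dim\cF_{q-1}\ge r+\pi+i-2 .
\]
\end{enumerate}
\end{lemma}

We next label the vectors that span $\cF_q$. Fix a basis $b_{i,1},b_{i,2},\dots$ of each $\cR_i$.

\begin{definition}
A \emph{label} is a nonzero polynomial $a\in\mathbb Z[z]$ with nonnegative coefficients whose lowest term $sz^i$ satisfies $1\le i\le m$ and $1\le s\le\dim\cR_i$. Its \emph{source} is $b_{i,s}$, and its \emph{vector} is
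\[
v(a)\triangleq A_{\mu(D)}^{a[D]}\cdots A_{\mu(i+1)}^{a[i+1]}\,b_{i,s},\qquad D=\deg a .
\]
\end{definition}

Thus the lowest term names an injected vector, and the other coefficients record the powers applied to it at later positions. Since $\cR_i$ is $A_i$-invariant and is contained in $\cF_m$, induction on $q$ gives
\begin{equation}\label{Fspan}
\cF_q=\spn\{v(a):\deg a\le q\}.
\end{equation}

\begin{definition}\label{pivots}
Let $\cZ$ be a subspace of codimension $k$, and let $\cZ_0=\cZ$. For $j=1,\dots,k$, the \emph{pivot} $\alpha_j$ is the least label with $v(\alpha_j)\notin\cZ_{j-1}$, and $\cZ_j\triangleq\cZ_{j-1}+\spn\{v(\alpha_j)\}$.
\end{definition}

The pivots exist because the labels are well ordered and their vectors span the whole space. By construction,
\begin{equation}\label{greedy}
a\prec\alpha_j\quad\Longrightarrow\quad v(a)\in\cZ_{j-1}.
\end{equation}
The second ingredient restricts the positions that a pivot can use. It is proved in Appendix~\ref{AppPivot}.

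\begin{lemma}\label{support}
{\bf (Pivot Support Lemma)}
If $q$ is in the support of $\alpha_j$, then $q$ is active and
\[
\dim\cF_{q-1}\le\dim\cZ+j-1 .
\]
\end{lemma}

We now delay the $j$-th pivot by $k-j$ cycles, so that the largest pivot starts first. Let $b_j\in\cR_{i_j}$ be the source of $\alpha_j$, where $i_j$ is the lowest exponent in $\alpha_j$. Put
\[
\lambda_j\triangleq z^{m(k-j)},\qquad p_j\triangleq m(k-j)+i_j .
\]
For a finite set $\cP$ of positions, with one variable $t_p$ for each $p\in\cP$, define the power series
\begin{equation}\label{xi}
\xi_j(t)\triangleq\Big(\prod_{p\in\cP,\;p>p_j}e^{t_pA_{\mu(p)}}\Big)b_j ,
\end{equation}
where factors with larger $p$ stand to the left. The third ingredient is proved in Appendix~\ref{AppStagger}.

\begin{lemma}\label{stagger}
{\bf (Staggered Injection Lemma)}
Suppose that $\cP$ contains the support of $\lambda_j\alpha_j$ for every $j$. If $g_1,\dots,g_{n-k}$ is a basis of $\cZ$, then
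\[
\Delta(t)\triangleq\det[\,g_1,\dots,g_{n-k},\xi_1(t),\dots,\xi_k(t)\,]
\]
is a nonzero power series.
\end{lemma}

\begin{remark}
The hypothesis of Lemma~\ref{stagger} concerns each pivot separately. The supports may overlap in any way, and this overlap is what saves switchings.
\end{remark}

\subsection{Proof of Achievability for Theorem~\ref{main}}\label{ach}

Number the modes as in Lemma~\ref{count}(b), and take $\cZ=\cR_1$, so that $k=n-r=\ell-1$. Let
\begin{equation}\label{stair}
\cP=\{\tau m+i:\ 0\le\tau\le k,\ \ 1\le i\le\min\{m,\,k+1-\tau\}\}.
\end{equation}
The modes of these positions, read in increasing order, form the sequence $w_{\ell,m}$.

We check the hypothesis of Lemma~\ref{stagger}. Let $q=\pi m+i$ be in the support of $\alpha_j$. By Lemma~\ref{support}, $q$ is active. If $q>1$, then
\[
r+\pi+i-2\ \overset{\text{(Lemma \ref{count})}}{\le}\ \dim\cF_{q-1}\ \overset{\text{(Lemma \ref{support})}}{\le}\ r+j-1 .
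\]
Hence $\pi+i\le j+1$, and this also holds for $q=1$. Multiplication by $\lambda_j$ moves $q$ to the position $\tau m+i$ with $\tau=k-j+\pi$. Since
\[
1\le i\le j+1-\pi=k+1-\tau ,
\]
this position lies in $\cP$.

By Lemma~\ref{stagger}, the entire function $\Delta$ is not identically zero, so $\Delta(t)\ne0$ for almost every real $t$. It remains to see that all its columns lie in $\cR(w_{\ell,m},t)$. The last segment has mode $1$, which contributes $\cR_1=\cZ$ to (\ref{reach}). Also, $p_j\in\cP$ and $b_j\in\cR_{\mu(p_j)}$, so $\xi_j(t)$ lies in the summand of (\ref{reach}) that belongs to position $p_j$. This proves (a).

\subsection{Proof of Converse for Theorem~\ref{main}}\label{conv}

We use the $n$ coordinates $y_1,\dots,y_{r-1},x_1,\dots,x_\ell$ and the following modes, in which all derivatives not shown are zero:
\begin{equation}\label{example}
\begin{aligned}
&\text{mode }1: && \dot y_1=u,\quad \dot y_2=y_1,\quad\dots,\quad \dot x_1=y_{r-1}\qquad(\dot x_1=u\text{ if }r=1),\\
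&\text{mode }i\ge2: && \dot x_j=x_{j-1}\quad\text{for all $j\le\ell$ with }\min\{j,m\}=i .
\end{aligned}
\end{equation}
Here $\dim\cR_1=r$, and $\cR_i=\{0\}$ for $i\ge2$. For $j\ge2$, the matrix of mode $\min\{j,m\}$ maps the unit vector of $x_{j-1}$ to that of $x_j$. Hence (\ref{gen}) holds, and the system is controllable.

Let $\phi_i(x)$ be the length of the longest subsequence of $(x_i,\dots,x_\ell)$ whose entries are nonzero and alternate in sign. The following claim is proved in Appendix~\ref{AppSign}.

\begin{claim}\label{sign}
Let $i\le\min\{\ell,m\}$. Over a segment in mode $i$, the value $\phi_i$ increases by at most one. Over a segment in any other mode, it does not increase.
\end{claim}

Consider the open set of states with $(-1)^jx_j>0$ for all $j$. On this set $\phi_i=\ell-i+1$, whereas $\phi_i=0$ at the origin. By Claim~\ref{sign}, a trajectory from the origin to this set has at least $\ell-i+1$ segments in mode $i$, whatever its dwell times and input. Its total number of segments is therefore at least
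\[
\sum_{i=1}^{\min\{\ell,m\}}(\ell-i+1)=\sum_{j=1}^{\ell}\min\{j,m\}=S(\ell,m).
\]
This proves (b) and completes the proof of Theorem~\ref{main}.

\section{Nonlinear and Discrete-Time Systems}

In this section we state the extensions of Theorem~\ref{main}, generalize its key lemmas, and prove the nonlinear result. Consider
\begin{equation}\label{nl}
\dot x=f_\sigma(x),\qquad y=h_\sigma(x),
\end{equation}
where the vector fields $f_i$ and the output maps $h_i$ are real analytic on a connected open set $\Omega\subseteq\R^n$. Let $\mathbb K$ be the field of fractions of the analytic functions on $\Omega$, and let $\cE$ be the $\mathbb K$-span of $dx_1,\dots,dx_n$. Write $L_i$ for the Lie derivative along $f_i$.

We assume the generic form of the observability rank condition \cite{HK}: the differentials of the components of all the maps $L_{i_1}\cdots L_{i_s}h_i$, $s\ge0$, span $\cE$. Let $\mathcal O_i\subseteq\cE$ be spanned by the differentials of the components of $L_i^sh_i$, $s\ge0$. Put $r=\max_i\dim\mathcal O_i$ and $\ell=n-r+1$.

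\begin{theorem}\label{nonlinear}
There are a numbering of the modes of (\ref{nl}) and a nonzero analytic function $\delta$ on $\Omega$ with the following property. If $\delta(x^0)\ne0$, then for almost all sufficiently small dwell times, the output along the reverse of $w_{\ell,m}$ determines the initial state in a neighborhood of $x^0$.

Conversely, for all $m\ge2$ and $1\le r\le n$, there is such a system for which no signal with fewer than $S(\ell,m)$ segments determines the initial state on any nonempty open set.
\end{theorem}

We also consider the discrete-time system
\begin{equation}\label{dt}
x(s+1)=A_{\sigma(s)}x(s)+B_{\sigma(s)}u(s)
\end{equation}
with invertible matrices $A_i$. Dwell times are now positive integers, and $\cR_i$, $r$, $N_{\rm all}$ and $N_{\rm each}$ are defined as before. We call a mode \emph{nonresonant} if the multiplicative group generated by the eigenvalues of $A_i$ contains no root of unity other than $1$. This holds, for example, if all the eigenvalues are positive.

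\begin{proposition}\label{nonres}
Over all controllable systems (\ref{dt}) with $m\ge2$ nonresonant modes and parameters $n,r$,
\[
\max N_{\rm each}=\max N_{\rm all}=S(n-r+1,m).
\]
\end{proposition}

\begin{proposition}\label{super}
Let $\eta\approx0.8105$ be the real root of $\eta^3+\eta^2+\eta=2$, and let $\gamma=\log_2(2/\eta)>1.303$. There is a constant $\kappa>0$ such that, for every $n=2^{h+2}$ with $h\ge1$, some controllable single-input system (\ref{dt}) with two modes has $N_{\rm all}\ge\kappa n^{\gamma}$.
\end{proposition}

Propositions~\ref{nonres} and \ref{super} are proved in Appendices~\ref{AppNonres} and \ref{AppSuper}.

\begin{remark}
Every segment takes at least one time step. Hence, for fixed $m\ge2$, Proposition~\ref{super} also raises the lower bound of \cite{MG} on the number of time steps from linear to superlinear.
\end{remark}

\subsection{Key Ingredients for the Proof of Theorem~\ref{nonlinear}}

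Lie derivatives are not $\mathbb K$-linear, but the key lemmas need less than linearity.

\begin{definition}\label{pseudo}
Let $\cE$ be an $n$-dimensional space over a field $\mathbb K$ of characteristic zero. A \emph{pseudo-linear family} consists of additive maps $A_1,\dots,A_m:\cE\to\cE$ and subspaces $\cR_1,\dots,\cR_m$ such that (\ref{gen}) holds, $A_i\cR_i\subseteq\cR_i$, and
\[
A_i(\varphi v)-\varphi A_iv\in\mathbb Kv\qquad\text{for all }\varphi\in\mathbb K,\ v\in\cE .
\]
\end{definition}

For such a family, induction on $c$ gives
\begin{equation}\label{leib}
v\in\spn\mathcal V\quad\Longrightarrow\quad A_i^cv\in\spn\{A_i^{c'}v':\ 0\le c'\le c,\ v'\in\mathcal V\}.
\end{equation}
In particular, the smallest $A_i$-invariant subspace containing a set $\mathcal V$ is spanned by the vectors $A_i^cv'$ with $v'\in\mathcal V$, so (\ref{Fspan}) remains true. All the definitions of Section~\ref{key} therefore apply, provided that (\ref{xi}) is read as a formal power series with coefficients in $\cE$.

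\begin{lemma}\label{general}
Lemmas~\ref{count}--\ref{stagger} hold for every pseudo-linear family. In particular, $\Delta\ne0$ for the numbering of Lemma~\ref{count}(b), with $\cZ=\cR_1$ and $\cP$ as in (\ref{stair}).
\end{lemma}

The proofs in Appendices~\ref{AppCount}--\ref{AppStagger} are written in this generality. The last assertion follows because Section~\ref{ach} checks the hypothesis of Lemma~\ref{stagger} using only Lemmas~\ref{count} and \ref{support}.

\subsection{Proof of Theorem~\ref{nonlinear}}

Let $A_i$ be the Lie derivative $L_i$ acting on one-forms, and let $\cR_i=\mathcal O_i$. We have $L_i(\varphi v)=\varphi L_iv+(L_i\varphi)v$ and $L_id\varphi=dL_i\varphi$. With the rank condition, this shows that we have a pseudo-linear family. Choose the bases $b_{i,s}=d\varphi_{i,s}$, where each $\varphi_{i,s}$ is a component of some $L_i^ch_i$. Apply Lemma~\ref{general}, and write the sources of the pivots as $b_j=d\varphi_j$.

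We run the positions of $\cP$ in \emph{decreasing} order, starting from the state $x$. At the start of a segment in mode $i$, the right derivatives of the output give the current values of all $\varphi_{i,s}$. The first segment has mode $1$, so the output determines $\varphi_{1,1}(x),\dots,\varphi_{1,r}(x)$. It also determines $\varphi_j(\Psi_j(x,t))$ for $j=1,\dots,k$, where $\Psi_j(x,t)$ is the state at the start of the segment at position $p_j$.

The composition of a function $\varphi$ with the flow of $f_i$ has the Taylor series $\sum_c t^cL_i^c\varphi/c!$. We apply this once for each position $p>p_j$. The flow with the largest $p$ comes first in time, so its operator stands to the left. Hence the Taylor series in $t$ of $d_x(\varphi_j\circ\Psi_j)$ is the series $\xi_j$ of (\ref{xi}).

It follows that the Jacobian determinant $J(x,t)$ of the $n$ measured functions has the Taylor series $\Delta\ne0$. Its coefficients are analytic functions on $\Omega$; let $\delta$ be a nonzero one. If $\delta(x^0)\ne0$, then $J(x^0,\cdot)$ is analytic and not identically zero near $t=0$, so it is nonzero for almost all small $t$. The inverse function theorem gives the first assertion.

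For the converse, take $f_i(x)=A_i^\top x$ and $h_i(x)=B_i^\top x$ with the matrices of (\ref{example}). The output along a signal vanishes exactly when the initial state is orthogonal to the reachable subspace (\ref{reach}) of the reversed signal. If the signal has fewer than $S(\ell,m)$ segments, that subspace is proper by Theorem~\ref{main}(b). The output is then unchanged along a line through every initial state. This completes the proof.

\section{Conclusion}

We determined the worst-case number of switchings needed to control a continuous-time switched linear system, for every state dimension and every number of modes. The value is the same whether one signal must serve all targets or each target may have its own. It also governs the local observability of analytic systems and the controllability of nonresonant discrete-time systems.

Two questions remain. For general invertible discrete-time systems with a fixed number of modes, the growth exponent lies between $1.303$ and $2$, and we do not know its value. Also, our results concern the worst case, and the complexity of computing $N_{\rm all}$ for a given system is a separate problem.

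\appendices

\section{Proof of the Increment Counting Bound (Lemma~\ref{count})}\label{AppCount}

As noted in Section~\ref{key}, no active position follows a cycle that has none. So if $q=\pi m+i$ is active, each of the cycles $0,\dots,\pi-1$ contains an active position. This proves (a).

For (b), we say that \emph{applying} mode $i$ to a subspace $\cF$ replaces it by the smallest $A_i$-invariant subspace containing $\cF+\cR_i$. Give the number $1$ to a mode whose subspace has dimension $r$, and start from $\cF=\{0\}$. Round $\pi=0,1,\dots$ has two steps.
\begin{enumerate}
\item Apply the modes that already have numbers, in increasing order.
\item As long as some unnumbered mode would enlarge $\cF$, give one such mode the next number and apply it.
\end{enumerate}
Stop after the round in which $\cF$ becomes the whole space, and number the remaining modes arbitrarily.

At the end of round $\pi$, no unnumbered mode enlarges $\cF$. These modes eventually receive the remaining numbers, so they fill the remaining positions of cycle $\pi$, and those positions are inactive. By induction on $\pi$, the procedure therefore computes exactly the subspaces $\cF_q$ of the final numbering. The modes that were numbered arbitrarily have no active position.

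For any other mode $i\ge2$, let $q_i$ be the position at which it receives its number. This is its first active position, and $q_2<q_3<\cdots$. We claim that $q_i$ is not the first active position of its cycle. In cycle $0$ this holds because position $1$ is active. In a later cycle, if $q_i$ were the first, then $\cF_{q_i-1}$ would be the subspace at the end of the previous round. But mode $i$ was then unnumbered, so it does not enlarge that subspace.

Now let $q=\pi m+i>1$ be active. The first active positions of the cycles $0,\dots,\pi$, together with $q_2,\dots,q_i$, are $\pi+i$ distinct active positions, and none exceeds $q$. Thus at least $\pi+i-1$ active positions precede $q$. Position $1$ adds $r$ dimensions and each of the others adds at least one, so $\dim\cF_{q-1}\ge r+\pi+i-2$. \qed

\section{Proof of the Pivot Support Lemma (Lemma~\ref{support})}\label{AppPivot}

Since $q\le\deg\alpha_j$, every label of degree less than $q$ is smaller than $\alpha_j$. By (\ref{Fspan}) and (\ref{greedy}), $\cF_{q-1}\subseteq\cZ_{j-1}$, which gives the dimension bound.

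Write $\alpha_j=a'+a''$, where $a'$ collects the terms of degree at most $q$. Then $a'$ is a label of degree exactly $q$. Suppose that $q$ is not active. Then
\[
v(a')\in\cF_q=\cF_{q-1}=\spn\{v(c):\ c\text{ a label},\ \deg c<q\}.
\]
We apply the powers recorded by $a''$ and use (\ref{leib}) at each position. This shows that $v(\alpha_j)$ lies in the span of vectors $v(c+g)$, where $\deg c<q$ and $0\le g[p]\le a''[p]$ for all $p$. (For linear maps, only $g=a''$ is needed.)

Since $c\prec a'$ and $g\preceq a''$, we have $c+g\prec\alpha_j$. By (\ref{greedy}), $v(\alpha_j)\in\cZ_{j-1}$, which contradicts Definition~\ref{pivots}. \qed

\section{Proof of the Staggered Injection Lemma (Lemma~\ref{stagger})}\label{AppStagger}

For a polynomial $f$ with nonnegative coefficients and support in $\cP$, write $t^f=\prod_pt_p^{f[p]}$ and $f!=\prod_pf[p]!$. Let $\beta_j$ be the lowest term of $\alpha_j$. Let $\mathcal L_j$ be the set of labels $a$ that have lowest term $\beta_j$ and for which $\lambda_ja$ has support in $\cP$. By hypothesis, $\alpha_j\in\mathcal L_j$.

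A shift by $m(k-j)$ positions does not change the mode. Expanding the exponentials in (\ref{xi}) therefore gives
\[
\xi_j(t)=\sum_{a\in\mathcal L_j}\frac{t^{\lambda_j(a-\beta_j)}}{(\lambda_j(a-\beta_j))!}\;v(a).
\]
Let $f=\sum_j\lambda_j(\alpha_j-\beta_j)$. By multilinearity, the coefficient of $t^f$ in $\Delta$ is
\begin{equation}\label{coef}
\sum\frac{\det[\,g_1,\dots,g_{n-k},v(a_1),\dots,v(a_k)\,]}{\prod_j(\lambda_j(a_j-\beta_j))!},
\end{equation}
where the sum is over the finitely many tuples $(a_1,\dots,a_k)\in\mathcal L_1\times\dots\times\mathcal L_k$ with
\begin{equation}\label{same}
\sum_{j=1}^k\lambda_j(a_j-\alpha_j)=0 .
\end{equation}
The tuple of pivots contributes a nonzero term, by Definition~\ref{pivots}. We show that no other tuple does.

Consider a tuple with a nonzero term, so that $v(a_1),\dots,v(a_k)$ are independent modulo $\cZ$. Fix $h\le k$, and sort $a_1,\dots,a_h$ as $c_1\prec\dots\prec c_h$. If $c_l\prec\alpha_l$ for some $l$, then (\ref{greedy}) puts $v(c_1),\dots,v(c_l)$ in $\cZ_{l-1}$. This is impossible, because $\cZ_{l-1}/\cZ$ has dimension $l-1$. Hence $c_l\succeq\alpha_l$ for all $l\le h$, and
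\[
D_h\triangleq\sum_{j=1}^h(a_j-\alpha_j)\succeq0,\qquad h=1,\dots,k .
\]
With $\lambda_{k+1}\triangleq0$, summation by parts turns (\ref{same}) into
\[
\sum_{h=1}^k(\lambda_h-\lambda_{h+1})\,D_h=0 .
\]
Every factor $\lambda_h-\lambda_{h+1}$ is positive in the ordered ring $\mathbb Z[z]$. Therefore $D_h=0$ for all $h$, which means that $a_j=\alpha_j$ for all $j$. The sum (\ref{coef}) has exactly one nonzero term, and so $\Delta\ne0$. \qed

\section{Proof of Claim~\ref{sign}}\label{AppSign}

We first show that the \emph{elementary step} $x_j\leftarrow x_j+cx_{j-1}$, with $c\ge0$, does not increase $\phi_h$ for any $h<j$. Take an alternating subsequence of the new vector that uses the index $j$, and suppose that the new entry is positive; the other case is symmetric. If the old $x_j$ is positive, the same indices alternate in the old vector. Otherwise $x_{j-1}>0$. The index $j-1$ is then not in the subsequence, since its entry has the same sign as the next one, and we can use it in place of $j$.

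Now consider a mode $l\ge2$. For $c\ge0$, the matrix $I+cA_l$ is a product of elementary steps with indices $j\ge l$, performed in decreasing order of $j$. Also, $e^{tA_l}=\lim_{\nu\to\infty}(I+tA_l/\nu)^\nu$, and a strict sign pattern of a limit is shared by all nearby vectors. Hence
\begin{equation}\label{vd}
\text{a segment in mode $l\ge2$ does not increase $\phi_h$ for any $h<l$.}
\end{equation}

Let $x$ and $x'$ be the states before and after a segment in mode $l$.
\begin{itemize}
\item If $l>i$, then $\phi_i(x')\le\phi_i(x)$ by (\ref{vd}).
\item If $l<i$, then $l<m$, so among $x_1,\dots,x_\ell$ only $x_l$ changes. Hence $\phi_i(x')=\phi_i(x)$.
\item If $l=i\ge2$, then (\ref{vd}) gives $\phi_i(x')\le\phi_{i-1}(x')\le\phi_{i-1}(x)\le\phi_i(x)+1$.
\item If $l=i=1$, then $x_2,\dots,x_\ell$ do not change, so $\phi_1(x')\le\phi_1(x)+1$.
\end{itemize}
This proves the claim. \qed

\section{Proof of Proposition~\ref{univ} (Universal Sequences)}\label{AppUniv}

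Take any numbering, $\cZ=\{0\}$, $k=n$ and $\cP=\{1,\dots,mn\}$. If $q=\pi m+i$ is in the support of $\alpha_j$, then $\pi\le j-1$ by Lemmas~\ref{count}(a) and \ref{support}. The delayed position lies in cycle $n-j+\pi\le n-1$, and hence in $\cP$. By Lemma~\ref{stagger}, the reachable vectors $\xi_1(t),\dots,\xi_n(t)$ are independent for almost every $t$.

Conversely, fix $i$, and take the system (\ref{example}) with $r=1$, with the numbers $1$ and $i$ exchanged. By Section~\ref{conv}, a sequence that realizes its controllability contains $i$ at least $n$ times. A universal sequence must do so for every $i$, so its length is at least $mn$. \qed

\section{Proof of Proposition~\ref{nonres} (Nonresonant Discrete-Time Systems)}\label{AppNonres}

The group $\Gamma_i$ generated by the eigenvalues of $A_i$ is finitely generated and torsion free, so it is free abelian. Choosing logarithms of a basis gives a homomorphism $\theta_i:\Gamma_i\to\mathbb C$ with $e^{\theta_i(\lambda)}=\lambda$. On the generalized eigenspace of $A_i$ for $\lambda$, define
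\[
M_i=\theta_i(\lambda)I+\log(A_i/\lambda),
\]
where the logarithm is the finite series of a unipotent matrix. Then $A_i=e^{M_i}$, and each of $A_i$ and $M_i$ is a polynomial in the other. They therefore have the same invariant subspaces.

Controllability again implies (\ref{gen}). Hence the matrices $M_i$ and the complexified subspaces $\cR_i$ form a pseudo-linear family over $\mathbb C$, and Lemma~\ref{general} gives $\Delta\not\equiv0$. This function is a finite sum
\[
\Delta(t)=\sum_\nu Q_\nu(t)\,e^{\nu\cdot t},\qquad \nu_p\in\theta_{\mu(p)}(\Gamma_{\mu(p)}),
\]
with polynomials $Q_\nu$ that are not all zero. The exponential is injective on each $\theta_i(\Gamma_i)$, so distinct $\nu$ give distinct tuples $(e^{\nu_p})_{p\in\cP}$.

The sequences $s\mapsto s^c\lambda^s$, for distinct pairs $(c,\lambda)$ with $\lambda\ne0$, are linearly independent on the integers $s\ge n$. The same then holds for their products in several variables. Consequently $\Delta(t)\ne0$ for some integer vector $t$ with all $t_p\ge n$. A segment of mode $i$ and length $t_p\ge n$ has transition matrix $e^{t_pM_i}$ and contributes all of $\cR_i$. As in Section~\ref{ach}, the staircase sequence with these dwell times reaches every state.

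For the converse, replace each $A_i$ in (\ref{example}) by $I+A_i$. All eigenvalues then equal $1$, and the subspaces $\cR_i$ and condition (\ref{gen}) are unchanged. A step in a mode $l\ge2$ is a product of elementary steps, so Claim~\ref{sign} and the count in Section~\ref{conv} remain valid. \qed

\section{Proof of Proposition~\ref{super} (Superlinear Growth in Discrete Time)}\label{AppSuper}

We use the generators of the Grigorchuk group \cite{Grig}. They act on the binary strings $\mathcal X_h=\{0,1\}^h$ as follows: $\mathsf a$ flips the first bit, and
\[
\mathsf b(0y)=0\,\mathsf a(y),\quad \mathsf b(1y)=1\,\mathsf c(y),\quad
\mathsf c(0y)=0\,\mathsf a(y),\quad \mathsf c(1y)=1\,\mathsf d(y),\quad
\mathsf d(0y)=0y,\quad \mathsf d(1y)=1\,\mathsf b(y).
\]
We need three standard facts. The four generators are involutions, and together they act transitively on $\mathcal X_h$. The product of any two of $\mathsf b,\mathsf c,\mathsf d$ is the third. Finally, $\mathsf b,\mathsf c,\mathsf d$ fix the string $o=1^h$.

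Given a word in the generators, mark the point $o$, and apply the letters one at a time. The marks move with their points, and after each letter the point now at $o$ is marked. We say that the word \emph{covers} $\mathcal X_h$ if all points are marked at the end. Following \cite{Bar}, we give the letters the weights
\[
|\mathsf a|=1-\eta^3,\qquad|\mathsf b|=\eta^3,\qquad|\mathsf c|=1-\eta^2,\qquad|\mathsf d|=1-\eta .
\]
Let $W_h$ be the least total weight of a word that covers $\mathcal X_h$. The next claim is a finite form of the inverted orbit estimate of Bartholdi and Erschler \cite{BE}, and we include their argument for completeness.

\begin{claim}\label{cover}
$W_h\ge(2/\eta)^{h-1}|\mathsf a|$ for all $h\ge1$.
\end{claim}

\begin{proof}
Clearly $W_1=|\mathsf a|$. Let $h\ge2$, and take a covering word of least weight. Since $\mathsf b,\mathsf c,\mathsf d$ fix $o$, adjacent letters among them can be merged, and an initial one can be dropped, without changing the final marks. As $|\mathsf b|=|\mathsf c|+|\mathsf d|$, this does not increase the weight. So we may assume that each of these letters directly follows an $\mathsf a$.

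Follow the two halves of $\mathcal X_h$, which $\mathsf a$ exchanges, as copies of $\mathcal X_{h-1}$. The letters $\mathsf b,\mathsf c,\mathsf d$ apply the pairs $(\mathsf a,\mathsf c)$, $(\mathsf a,\mathsf d)$ and $(\mathrm{id},\mathsf b)$ to the two halves. The weights satisfy
\[
|\mathsf a|+|\mathsf c|=\eta(|\mathsf a|+|\mathsf b|),\qquad
|\mathsf a|+|\mathsf d|=\eta(|\mathsf a|+|\mathsf c|),\qquad
|\mathsf b|=\eta(|\mathsf a|+|\mathsf d|).
\]
Hence the two words seen by the halves have total weight at most $\eta W_h$. Each half receives marks only at its point $1^{h-1}$, so both words cover $\mathcal X_{h-1}$. Thus $2W_{h-1}\le\eta W_h$.
\end{proof}

We now define the system. Its $n=2^{h+2}$ coordinates are indexed by $\mathcal X_h\times\mathbb Z_4$. With $(\mathsf g_0,\mathsf g_1,\mathsf g_2,\mathsf g_3)=(\mathsf a,\mathsf b,\mathsf c,\mathsf d)$ and unit vectors $e_{(x,j)}$, let
\[
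A_1e_{(x,j)}=e_{(\mathsf g_j(x),\,j)},\qquad B_1=e_{(o,0)},\qquad
A_2e_{(x,j)}=e_{(x,\,j+1)},\qquad B_2=0 .
\]
Along any signal, the reachable subspace is spanned by unit vectors, which we regard as marked points. The two permutations generate a transitive finite group, so any unmarked point can be moved to $(o,0)$ by a word ending in mode $1$, and it then becomes marked. Hence the system is controllable.

Take a signal with $N$ segments that marks all points, and follow one of the four copies of $\mathcal X_h$ as mode $2$ rotates them. A segment in mode $1$ applies a power of a single generator $\mathsf g$ to this copy, and can add marks to it only at $o$. Since $\mathsf g$ is an involution, replacing that power by $\mathsf g$ or $\mathsf g\mathsf g$, according to its parity, has the same effect in the marking process above.

We thus obtain a covering word with at most $2N$ letters, each of weight less than $1$. By Claim~\ref{cover},
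\[
N\ge\frac{W_h}{2}\ge\frac{|\mathsf a|}{2}\Big(\frac n8\Big)^{\gamma},
\]
which proves the proposition. \qed

\end{document}
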